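\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincor}[maintheorem]{Corollary}
\newtheorem{Teo}{Theorem}[section]
\newtheorem{Lem}[Teo]{Lemma}
\newtheorem{Prop}[Teo]{Proposition}
\theoremstyle{definition}
\newtheorem{Df}[Teo]{Definition}
\newtheorem{Obs}[Teo]{Remark}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\dif}{\operatorname{Diff}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}

\title{Robust entropy expansiveness and partial hyperbolicity without genericity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a $C^1$ diffeomorphism of a closed manifold and let $\Lambda$ be a homoclinic class, or any compact transitive set. Suppose that every Lyapunov exponent which vanishes for some ergodic measure on $\Lambda$ also takes both signs. We prove that $f$ is robustly entropy expansive near $\Lambda$ if and only if $\Lambda$ has a dominated splitting $E\oplus F_1\oplus\dots\oplus F_c\oplus G$, with $E$ uniformly contracted, $G$ uniformly expanded and every $F_j$ one-dimensional. The map is not assumed generic and the set is not assumed isolated. The statement is false for chain transitive sets.
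\end{abstract}

\section{Introduction}

We study what robust entropy expansiveness forces on the derivative of one given diffeomorphism. Partial hyperbolicity is known to follow for generic diffeomorphisms. Here genericity is replaced by an explicit condition on the Lyapunov exponents of the map itself.

Let $M$ be a closed Riemannian manifold of dimension $d\ge2$, let $f\in\dif^1(M)$, and let $K$ be a compact invariant set. For $x\in K$ put
\[
\Gamma_\epsilon(x)=\{y\in K:\ d(f^nx,f^ny)\le\epsilon\text{ for all }n\in\mathbb Z\}.
\]
The map $f|K$ is \emph{entropy expansive}, or \emph{$h$-expansive}, if for some $\epsilon>0$ all these sets have zero topological entropy \cite{Bo}.

\begin{Df}
The map $f$ is \emph{robustly $h$-expansive near $K$} if there are a compact neighborhood $U$ of $K$ and a $C^1$ neighborhood $\cU$ of $f$ such that each $g\in\cU$ is $h$-expansive on $\bigcap_{n\in\mathbb Z}g^n(U)$. It is \emph{far from tangencies near $K$} if, for some such $U$ and $\cU$, no $g\in\cU$ has an orbit of homoclinic tangency contained in $U$.
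\end{Df}

\begin{Df}
An invariant splitting $T_KM=E\oplus F$ is \emph{$L$-dominated} if $\|Df^nv\|\le\frac12\|Df^nv'\|$ for all $n\ge L$ and all unit vectors $v\in E_x$, $v'\in F_x$, $x\in K$. Its \emph{index} is $\dim E$. We call $K$ \emph{partially hyperbolic} if it has a dominated splitting
\begin{equation}\label{ph}
T_KM=E\oplus F_1\oplus\dots\oplus F_c\oplus G
\end{equation}
with $E$ uniformly contracted, $G$ uniformly expanded and all $F_j$ one-dimensional. We allow $c=0$, and $E$ or $G$ may be trivial.
\end{Df}

The \emph{index} of a hyperbolic periodic orbit or measure is its stable dimension. We write $\lambda_1(\mu)\le\dots\le\lambda_d(\mu)$ for the Lyapunov exponents of an ergodic measure, and likewise for a periodic orbit. A compact invariant set is \emph{transitive} if it is the $\omega$-limit set of one of its points. It then contains a dense set of points whose forward and backward orbits are both dense. Every homoclinic class is transitive.

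Pacifico and Vieitez \cite{PV} proved that a robustly $h$-expansive homoclinic class has a dominated splitting. They reached \eqref{ph} under generic assumptions, for classes that are isolated or far from heterodimensional cycles; see also \cite{AACS}. Conversely, partially hyperbolic sets are $h$-expansive \cite{DFPV}. Liao, Viana and Yang \cite{LVY} showed that every diffeomorphism far from tangencies is $h$-expansive. The strongest result giving \eqref{ph} is due to Crovisier, Sambarino and Yang \cite{CSY}: for a \emph{generic} diffeomorphism far from tangencies, every chain recurrence class is partially hyperbolic. Wang \cite{Wa} gave another proof for homoclinic classes, also for generic maps. The introduction of \cite{CSY} asks whether genericity can be dropped.

\begin{Df}
A compact invariant set $\Lambda$ is \emph{non-degenerate} if, for each $k$, either $\lambda_k$ vanishes for no ergodic measure on $\Lambda$, or it is positive for one such measure and negative for another.
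\end{Df}

Zero exponents are allowed, and so are non-hyperbolic periodic points. The condition only excludes that $0$ is the maximum or the minimum of some $\lambda_k$.

\begin{maintheorem}\label{A}
Let $f$ be any $C^1$ diffeomorphism and $\Lambda$ a non-degenerate transitive set. The following are equivalent:
\begin{enumerate}
\item[(a)] $f$ is robustly $h$-expansive near $\Lambda$;
\item[(b)] $f$ is far from tangencies near $\Lambda$;
\item[(c)] $\Lambda$ is partially hyperbolic.
\end{enumerate}
When they hold, one can take $\dim E=s$ and $c=u-s$, where $s$ and $u$ are the least and the greatest index of a hyperbolic ergodic measure on $\Lambda$. Each $F_j$ then carries exponents of both signs.
\end{maintheorem}

\begin{maincor}\label{B}
Let $f$ be robustly $h$-expansive on $M$, or far from homoclinic tangencies. If a homoclinic class of $f$ is not partially hyperbolic, then on this class $0$ is the maximum or the minimum of some $\lambda_k$.
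\end{maincor}

The generic theory makes no distinction between orbits and pseudo-orbits. For an individual map the distinction matters.

\begin{maintheorem}\label{C}
There is a smooth diffeomorphism $f$ of $S^2\times S^3$ with a non-degenerate chain transitive set $\Lambda$ such that $f$ is robustly $h$-expansive near $\Lambda$, but $\Lambda$ is not partially hyperbolic.
\end{maintheorem}

Two limitations should be stated. First, we could not remove non-degeneracy from Theorem~\ref{A}. Thus the theorem applies to maps that \cite{CSY} does not reach, but does not contain the generic theorem, which also treats degenerate classes. Second, (a) concerns a neighborhood of $\Lambda$, whereas \cite{PV} assumes $h$-expansiveness only on the continuation of the class. Their hypothesis suffices when the class is isolated (Remark~\ref{isolated}); we do not know whether it suffices in general. Also, the set in Theorem~\ref{C} is not a whole chain recurrence class, so the example does not answer the question of \cite{CSY}.

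\subsection{Idea of the proofs}

The main implication is (b)$\Rightarrow$(c). Limits of periodic orbits of index $k$ carry a dominated splitting of index $k$, so we must produce such orbits through every point of $\Lambda$. This calls for two connections, one towards that point and one back. For a non-generic map, the perturbation creating one of them can destroy the other.

We therefore obtain the first connection without perturbing. Let $D\subset\Lambda$ be the set where domination of the least index $s$ is already known. On $D$ the bundle of dimension $s$ is uniformly contracted. Hence the unstable manifold of a saddle of index $s$ follows orbits of $\Lambda$ exponentially closely until they leave a neighborhood of $D$. Only the way back needs the connecting lemma. It yields periodic orbits of index $s$ through a point outside $D$, and so $D=\Lambda$. Once both extremal bundles are known, the same method gives a heterodimensional cycle through any point, and this cycle produces the intermediate indices.

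Moving unstable manifolds along strong stable discs is a familiar device in the generic theory \cite{C2,CSY}. Obtaining intermediate indices from a cycle is an idea of \cite{ABCDW}. The small horseshoes of Section~\ref{s2} come from \cite{PV,DN}.

\section{Entropy expansiveness, tangencies and domination}\label{s2}

Partial hyperbolicity persists on the maximal invariant set in a small neighborhood, for all nearby maps. So (c)$\Rightarrow$(a) follows from the theorem of \cite{DFPV}: a diffeomorphism is $h$-expansive on every compact invariant set with a splitting \eqref{ph}.

\begin{Lem}\label{ab}
Condition (a) implies (b).
\end{Lem}

\begin{proof}
Take $U$ and an open $\cU$ as in (a). Suppose that $g\in\cU$ has a saddle orbit $O$ with a non-transverse homoclinic point $z$, the closure of whose orbit lies in $\interior U$.

Use a chart at $z$ in which a disc of $W^s(O)$ is flat. A $C^1$-small perturbation makes a disc of $W^u(O)$ flat too, with the two discs meeting along a line through $z$ and spanning a hyperplane. Let $t$ be a coordinate on this line. A second perturbation displaces the unstable disc by $\delta t^3\sin(1/t)$ across the hyperplane. We get a map in $\cU$, still called $g$, with distinct transverse homoclinic points $z_n\to z$ lying in both discs.

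Fix a small $\epsilon>0$. For large $n$, the orbits of $z_n$ and $z_{n+1}$ stay $\epsilon$-close to that of $z$ at all times. Together with $O$ they form a hyperbolic set. Take pieces of these two orbits over one long time interval, beginning and ending near the same point of $O$. If the interval is long enough, every bi-infinite concatenation of the two pieces is shadowed by an orbit, with precision $\min(\epsilon,d(z_n,z_{n+1})/3)$. These orbits lie in $U$, stay $4\epsilon$-close to each other, and form a set of positive entropy. Since $\epsilon$ is arbitrary, this contradicts (a). So (b) holds with a smaller $U$.
\end{proof}

\begin{Obs}\label{isolated}
The orbits just constructed are chain recurrent. Suppose that $H(p)$ is isolated in the sense of \cite{PV}: for $g$ near $f$, the chain recurrent points of $g$ in a fixed neighborhood form $H(p_g)$. Then these orbits lie in $H(p_g)$. Hence $h$-expansiveness of all the continuations $H(p_g)$ already implies (b).
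\end{Obs}

\emph{Until the end of Section~\ref{s4}, $\Lambda$ is transitive and non-degenerate, and (b) holds with neighborhoods $U$ and $\cU$.} Fix an open set $U_0\supset\Lambda$ with $\overline{U_0}\subset\interior U$.

We use Franks' lemma \cite{Fr}: a small change of the derivative along a finite orbit is realized by a $C^1$-small perturbation preserving that orbit. We also use the following results.

\begin{Teo}[\cite{Go}; see also \cite{BCF}]\label{go}
Given a neighborhood $\cU$ of $f$, there are integers $L,T$ with the following property. Let $g$ be close enough to $f$ and let $O$ be a saddle orbit of $g$, of period at least $T$, whose stable/unstable splitting is not $L$-dominated. Then, for any neighborhood $V$ of $O$, some map in $\cU$ has an orbit of homoclinic tangency contained in $V$.
\end{Teo}

\begin{Teo}[{\cite[Proposition 4.3]{BB}}]\label{real}
Given $C,\epsilon>0$, every periodic cocycle in $GL(d,\mathbb R)$ of sufficiently large period, bounded by $C$ together with its inverse, has an $\epsilon$-perturbation with the same Lyapunov exponents and only real eigenvalues.
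\end{Teo}

For $1\le k\le d-1$, let $P_k$ be the set of points $x$ for which there are $g_n\to f$ and periodic orbits $O_n\subset U_0$ of $g_n$, with periods tending to infinity, such that
\[
d(x,O_n)\to0,\qquad \limsup\lambda_k(O_n)\le0\le\liminf\lambda_{k+1}(O_n).
\]
This set is compact and $f$-invariant.

\begin{Lem}\label{Pk}
The set $P_k$ has a dominated splitting of index $k$.
\end{Lem}

\begin{proof}
By Theorem~\ref{real}, a perturbation of size tending to $0$ makes the cocycle over $O_n$ triangular in orthonormal frames, with the exponents in increasing order. Multiply the first $k$ diagonal entries by $e^{-\delta_n}$ and the others by $e^{\delta_n}$, for suitable $\delta_n\to0$. By Franks' lemma we may thus assume that $O_n$ is hyperbolic of index $k$. By (b) and Theorem~\ref{go}, its splitting is $L$-dominated for large $n$.

This inequality passes to the limit along the orbit of $x$. A dominated splitting of given index over an orbit is unique. Hence these limits define an $L$-dominated splitting over $P_k$.
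\end{proof}

\section{The extremal bundles}\label{s3}

Put $\lambda_0=-\infty$ and $\lambda_{d+1}=+\infty$. Let $s$ be the largest integer such that $\lambda_s<0$ for all ergodic measures on $\Lambda$. Let $u$ be the smallest integer such that $\lambda_{u+1}>0$ for all of them. Then $s\le u$. By non-degeneracy there are ergodic measures $\mu_+,\mu_-$ with
\[
\lambda_s(\mu_+)<0<\lambda_{s+1}(\mu_+),\qquad \lambda_u(\mu_-)<0<\lambda_{u+1}(\mu_-).
\]
This is the only use of non-degeneracy. In particular, $s$ and $u$ are the numbers in Theorem~\ref{A}.

If $\Lambda$ is a periodic orbit, it is hyperbolic and there is nothing to prove. This covers the cases $s=0$ and $u=d$. Indeed, an ergodic measure whose exponents are all positive, or all negative, is carried by a source or a sink, and a transitive set containing such an orbit equals it. So we assume that $\Lambda$ is infinite and $1\le s\le u\le d-1$.

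\begin{Prop}\label{extremal}
The set $\Lambda$ has a dominated splitting of index $s$ whose first bundle is uniformly contracted.
\end{Prop}

\subsection{A saddle with a large unstable disc}

We need two facts about an ergodic measure $\mu$.
\begin{itemize}
\item There are $g_n\to f$ and periodic orbits of $g_n$ that converge to $\mu$ weakly, to $\supp\mu$ in the Hausdorff topology, and whose exponents converge to those of $\mu$ \cite[Proposition 6.1]{ABC}.
\item If $\mu$ is hyperbolic and its stable/unstable splitting is dominated, then $f$ itself has hyperbolic periodic orbits of the same index that converge to $\mu$ weakly and to $\supp\mu$ in the Hausdorff topology \cite[Proposition 1.4]{C2}.
\end{itemize}

Define
\[
D=(P_s\cap\Lambda)\cup\supp\mu_+ .
\]
If $\mu_+$ is not periodic, the first fact gives $\supp\mu_+\subset P_s$. Otherwise $\supp\mu_+$ is a hyperbolic orbit of index $s$. In both cases Lemma~\ref{Pk} gives a dominated splitting $T_DM=E\oplus F$ of index $s$. The exponents along $E$ of any ergodic measure on $D$ are $\lambda_1,\dots,\lambda_s<0$. Hence $E$ is uniformly contracted.

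We recall the standard graph transform estimate for such a splitting. There are a compact neighborhood $V\subset U_0$ of $D$, as small as we wish, a narrow cone field $\cC^E$ around $E$, and constants $C_0>0$, $\sigma\in(0,1)$, such that the following holds for every small $\delta>0$.
\begin{enumerate}
\item[(S)] Let $y,\dots,f^ny\in V$, and let $\Delta$ be an $s$-dimensional disc tangent to $\cC^E$, centered at $f^ny$, of radius $\delta_1$. If $n$ is large in terms of $\delta_1$, then $f^{-n}(\Delta)$ contains a disc of radius $\delta$, centered at $y$ and tangent to $\cC^E$, whose $j$-th iterate has diameter at most $C_0\delta\sigma^j$ for $0\le j\le n$.
\end{enumerate}
We always take $\delta$ so small that $C_0\delta\le1$ and the closed $C_0\delta$-neighborhood of $V$ lies in $U_0$.

\begin{Lem}\label{saddle}
Given $V$ and $\delta$, there are a hyperbolic periodic orbit $O_+\subset\interior V$ of $f$ of index $s$, a point $w_+\in\supp\mu_+$, a neighborhood $A_+$ of $w_+$, and an invariant set $Z_+\subset\Lambda$ of non-periodic points, such that:
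\begin{enumerate}
\item[(i)] There is a disc $\Delta^u\subset W^u(O_+)$, as close to being tangent to $F(w_+)$ as we wish, whose backward iterates lie in $V$. Every $s$-dimensional disc of radius $\delta$, tangent to $\cC^E$ and centered in $A_+$, meets $\Delta^u$ near the center of $\Delta^u$.
\item[(ii)] Each point of $Z_+$ is a limit of points of $W^s(O_+)$ whose forward orbits lie in $U_0$.
\item[(iii)] Either $\mu_+$ is non-atomic and $\mu_+(Z_+)=1$, or $\mu_+$ is carried by $O_+$ and $Z_+$ is one orbit in $W^s(O_+)\setminus O_+$.
\end{enumerate}
\end{Lem}

\begin{proof}
Suppose first that $\mu_+$ is periodic. Let $O_+$ be its support and take $w_+\in O_+$; then (i) is clear. A dense orbit of $\Lambda$ enters a small neighborhood of $O_+$ and remains there for arbitrarily long times. A limit of the entrance points lies in $(\Lambda\cap W^s(O_+))\setminus O_+$. Let $Z_+$ be its orbit.

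Otherwise, take periodic orbits $O_n$ of $f$ given by the second fact. Choose $m$ with $\int\log\|Df^{-m}|F\|\,d\mu_+<0$. The same inequality holds uniformly on the $O_n$, for $n$ large. By Pliss' lemma there are $q_n\in O_n$ with unstable discs of uniform radius, almost tangent to $F$, whose backward iterates stay in $V$; see \cite[Section 8]{ABC}. Their stable discs also have uniform radius, since $E$ is uniformly contracted. We may assume $q_n\to w_+\in\supp\mu_+$.

Take $O_+=O_{n_0}$ with $n_0$ large. Then (i) holds for a small neighborhood $A_+$ of $w_+$. For all large $n$, the unstable disc of $q_n$ meets the stable disc of $q_{n_0}$. The orbit of the intersection point lies in $U_0$ and accumulates on $O_n$ in the past. Thus every point of $\supp\mu_+$ has the property in (ii). Let $Z_+$ be the set of non-periodic points of $\supp\mu_+$.
\end{proof}

Combining (i) with (S), we obtain:
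\begin{enumerate}
\item[($*$)] If $y\in A_+$, $n$ is large and $y,\dots,f^ny\in V$, then there is $y'\in\Delta^u$ with $d(f^jy,f^jy')\le C_0\delta\sigma^j\le\sigma^j$ for $0\le j\le n$. Moreover $f^jy'\in U_0$ for all $j\le n$.
\end{enumerate}

\subsection{Returning to the saddle}

We use Hayashi's connecting lemma \cite{Ha}, with constants independent of the point \cite{We}, and with the usual control of the new orbit (\cite[Th\'eor\`eme 2.1]{BC}, \cite[Theorem 5]{C1}).

\begin{Teo}\label{hayashi}
Given $\epsilon>0$ there are $N\ge1$, $\rho>1$ and $r_0>0$ with the following property. Let $B$ be a closed ball of center $z$ and radius $r<r_0$, disjoint from its first $N$ iterates. Put $T=B\cup\dots\cup f^N(B)$, and let $f'$ be a diffeomorphism equal to $f$ near $T$. Let $x,y\notin T$ be such that a forward $f'$-iterate of $x$ and a backward $f'$-iterate of $y$ lie in $B(z,r/\rho)$.

Then there is a diffeomorphism $g$, equal to $f'$ outside $T$ and $\epsilon$-close to $f$ on $T$ in the $C^1$ topology, such that $y$ is on the forward $g$-orbit of $x$. The $g$-orbit segment from $x$ to $y$ lies in the union of $T$ and the two given $f'$-orbit segments.
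\end{Teo}

We call $T$ a \emph{tube}, $B$ its \emph{base}, and $B(z,r/\rho)$ its \emph{core}.

\begin{Lem}\label{return}
Fix $\epsilon$ and the corresponding $N,\rho,r_0$. Let $O\subset U_0$ be a hyperbolic periodic orbit of $f$, possibly $O_+$. Let $T\subset U_0$ be a tube disjoint from $O\cup O_+$, with $\mu_+(T)<1/(N+1)$. Assume that its core meets $\Lambda$ and contains a point $a\in W^u(O)$ whose backward orbit lies in $U_0$.

Then some $g$ that is $\epsilon$-close to $f$, and equal to $f$ near $O\cup O_+$, has an orbit in $W^u(O)\cap W^s(O_+)$ which lies in $U_0$ and meets the base of $T$.

If $O\ne O_+$ and $\Gamma$ is an $f$-orbit in $W^u(O_+)\cap W^s(O)$ disjoint from $T$, we can also require $g=f$ near $\overline\Gamma$.
\end{Lem}

\begin{proof}
Let $X$ be the union of $O$, $O_+$, the backward orbit of $a$, and $\Gamma$ if it is given. This is a countable compact set. There is $w\in Z_+$ such that $w,\dots,f^Nw\notin T\cup X$. Indeed, if $\mu_+$ is non-atomic, such points form a set of positive measure. Otherwise, any sufficiently late point of the orbit $Z_+$ will do. Choose a tube $T'\subset U_0$ centered at $w$ and disjoint from $T\cup X$.

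By transitivity there is $x\in\Lambda$ in the core of $T$ whose forward orbit enters the core of $T'$. By Lemma~\ref{saddle}(ii), that core also contains a point of $W^s(O_+)$ with forward orbit in $U_0$. Let $y$ be an iterate of this point so late that the forward orbit of $y$ misses $T\cup T'$. Theorem~\ref{hayashi}, applied to $T'$, gives $f'$ for which $y$ is a forward iterate of $x$, through a segment in $U_0$. Note that $f'=f$ near $T\cup X$.

Let $x'$ be a backward iterate of $a$ whose backward orbit, including $x'$, misses $T$. The forward $f'$-orbit of $x'$ meets the core of $T$ at $a$. The backward $f'$-orbit of $y$ meets it at $x$. A second application of Theorem~\ref{hayashi} gives $g$ joining $x'$ to $y$ inside $U_0$. The past of $x'$ and the future of $y$ are unchanged, so this orbit lies in $W^u(O)\cap W^s(O_+)$.

This orbit meets $T$. Otherwise it would be the $f'$-orbit of $x'$, which contains $a\in T$. Its first point in $T$ lies in the base. Finally, the two perturbations have disjoint supports, so $g$ is $\epsilon$-close to $f$.
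\end{proof}

\subsection{Proof of Proposition~\ref{extremal}}

It suffices to show that $D=\Lambda$. Suppose not, and choose $V$ so that $\Lambda\not\subset V$.

Take points $y_l\to w_+$ of $\Lambda$ with dense forward orbits. Let $n_l+1$ be the first time at which the orbit of $y_l$ leaves $V$. Since $w_+\in D$, we have $n_l\to\infty$. Along a subsequence, $f^{n_l}y_l\to b\in\Lambda$, and $f(b)\notin\interior V$. So the orbit of $b$ misses $D\cup O_+$. We will prove that $b\in P_s$, which is a contradiction.

Fix $\epsilon>0$ and the constants $N,\rho,r_0$. Let $\eta>0$ be so small that the closed ball of center $b$ and radius $3\eta$, and its first $N$ iterates, lie in $U_0$ and miss $D\cup O_+$. The point $b$ may be periodic, so some care is needed to place a tube near it.

Let $K\ge1$ be a Lipschitz constant for $f^{-1}$ and put $C=2\rho(1+K^N)$. Choose $n_0\ge N$ with
\[
\frac{C\sigma^{n_0}}{1-\sigma}<\min(\eta,r_0).
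\]
For large $l$, the points $y_l,\dots,f^{n_0}y_l$ are close to $D$ and hence outside $B(b,2\eta)$, while $f^{n_l}y_l\in B(b,\eta)$. Fix such an $l$, for which ($*$) also applies, and write $y=y_l$. Call a time $n>n_0$ \emph{bad} if
\[
d(f^ny,f^{n-k}y)\le C\sigma^n\quad\text{for some }1\le k\le N .
\]
Start at $n=n_l$ and replace $n$ by such an $n-k$ as long as $n$ is bad. The total distance travelled is at most $\sum_{n>n_0}C\sigma^n<\eta$. Hence the points visited stay in $B(b,2\eta)$, and the times stay larger than $n_0$. The process ends at a time $n\in(n_0,n_l]$ that is not bad, with $z=f^ny\in B(b,2\eta)$.

Let $B$ be the closed ball of center $z$ and radius $r=2\rho\sigma^n<\min(\eta,r_0)$. If $B$ met $f^k(B)$ for some $1\le k\le N$, we would have
\[
d(z,f^{-k}z)\le(1+K^N)r=C\sigma^n,
\]
and $n$ would be bad. So $B$ is the base of a tube $T\subset U_0$ disjoint from $D\cup O_+$. In particular $\mu_+(T)=0$. The core of $T$ contains $z\in\Lambda$. By ($*$) it also contains $f^ny'\in W^u(O_+)$, whose backward orbit lies in $U_0$.

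Lemma~\ref{return}, with $O=O_+$, gives an $\epsilon$-perturbation having a homoclinic orbit of $O_+$ that lies in $U_0$ and meets $B(b,3\eta)$. An arbitrarily small further perturbation makes this orbit transverse. By shadowing, we then get hyperbolic periodic orbits of index $s$ and arbitrarily large period, which lie in $U_0$ and meet $B(b,3\eta)$. Letting $\epsilon,\eta\to0$ shows that $b\in P_s$.\qed

\section{The central bundles: proof of Theorem~\ref{A}}\label{s4}

Apply Proposition~\ref{extremal} to $f$ and to $f^{-1}$. We get a dominated splitting
\[
T_\Lambda M=E\oplus F^c\oplus G,\qquad \dim E=s,\quad\dim G=d-u,
\]
with $E$ uniformly contracted and $G$ uniformly expanded. If $s=u$, then $\Lambda$ is hyperbolic. Assume $s<u$.

Choose a neighborhood $V$ of $\Lambda$ on which (S) holds for $(f,E)$ and for $(f^{-1},G)$. Take $\delta$ so small that the $2C_0\delta$-neighborhood of $\Lambda$ lies in $V$. Lemma~\ref{saddle} gives $O_+,A_+,Z_+$ and $\Delta^u$. Applied to $f^{-1}$ and $\mu_-$, it gives a periodic orbit $O_-$ of index $u$, together with $w_-,A_-,Z_-$ and a disc $\Delta^s\subset W^s(O_-)$. We take $\Delta^u$ so close to being tangent to $F^c\oplus G$ that each of its interior points lies in a $(d-u)$-dimensional subdisc tangent to the cone field around $G$.

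\begin{Prop}\label{cycle}
For any $x\in\Lambda$ and $\epsilon,\eta>0$, some $g$ that is $\epsilon$-close to $f$, and equal to $f$ near $O_+\cup O_-$, has a heterodimensional cycle between $O_+$ and $O_-$ which lies in $U_0$ and meets $B(x,\eta)$.
\end{Prop}

\begin{proof}
By transitivity, take $y\in\Lambda\cap A_+$ and $0<j<n$ such that $f^jy\in B(x,\eta/3)$ and $f^ny$ is very close to $w_-$. We may take $j$ and $n-j$ as large as we wish.

Let $y'\in\Delta^u$ be given by ($*$). Its first $n$ iterates lie in $V$, and $f^ny'\in A_-$. There is a disc in $\Delta^u$ centered at $y'$, of dimension $d-u$ and of radius independent of $n$, tangent to the cone field around $G$. By (S) for $f^{-1}$, its $n$-th iterate contains a disc of radius $\delta$ centered at $f^ny'$. This disc meets $\Delta^s$ at a point $y''$, and
\[
d(f^{j-n}y'',f^jy)\le\sigma^{n-j}+\sigma^j<\eta/3 .
\]
So the orbit $\Gamma$ of $y''$ lies in $W^u(O_+)\cap W^s(O_-)$, is contained in $U_0$, and meets $B(x,\eta)$. No perturbation has been made so far.

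By Lemma~\ref{saddle}(iii) for $f^{-1}$, there is $z\in Z_-$ whose orbit misses $\overline\Gamma$. A sufficiently thin tube $T$ centered at $z$ lies in $U_0$, misses $\overline\Gamma$, and satisfies $\mu_+(T)<1/(N+1)$. Its core meets $\Lambda$ and contains a point of $W^u(O_-)$ with backward orbit in $U_0$. Lemma~\ref{return}, with $O=O_-$, creates an orbit from $O_-$ to $O_+$ and preserves $\Gamma$.
\end{proof}

\begin{Lem}\label{mix}
Let $g$ have a cycle $\cC$ formed by hyperbolic periodic orbits $O_+,O_-$ of indices $s<u$ and two heteroclinic orbits. Let $s<k<u$. Then arbitrarily small perturbations of $g$ have periodic orbits of arbitrarily large period, arbitrarily close to $\cC$ in the Hausdorff topology, with $\lambda_k$ arbitrarily close to $0$.
\end{Lem}

\begin{proof}
Let $\pi_\pm$ be the periods of $O_\pm$. Let $A$ and $B$ be the derivatives at the period, at chosen points of $O_+$ and $O_-$. Fix a compact segment of each heteroclinic orbit, with endpoints near these chosen points, so that the remaining half-orbits are very close to $O_+\cup O_-$.

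By the Hartman--Grobman theorem, for all large $m,n$ the two segments can be joined by orbit segments of lengths $m\pi_+$ near $O_+$ and $n\pi_-$ near $O_-$. The four jumps tend to $0$ as $m,n\to\infty$. They occur at isolated points of $\cC$, each visited once. Hence they are closed by perturbations tending to $0$ in the $C^1$ topology.

Now apply Franks' lemma. At a cost that is small when the fixed segments are long, we can make the derivative at the period equal, in charts, to
\[
R_{m,n}=S'B^nSA^m .
\]
Here $(S,S')$ is any element of a nonempty open set of pairs of invertible matrices, which does not depend on $m,n$.

Since $\lambda_k(O_-)<0<\lambda_k(O_+)$, there is $\theta\in(0,1)$ with
\[
\theta\lambda_k(O_+)+(1-\theta)\lambda_k(O_-)=0.
\]
Let $m,n\to\infty$ with $m\pi_+/(m\pi_++n\pi_-)\to\theta$. Along a subsequence, for each $1\le j\le d$, the normalized exterior powers converge:
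\[
\frac{\wedge^jA^m}{\|\wedge^jA^m\|}\to A_j\ne0,\qquad
\frac{\wedge^jB^n}{\|\wedge^jB^n\|}\to B_j\ne0 .
\]
As $S$ ranges over all $d\times d$ matrices, the maps $\wedge^jS$ include every elementary matrix of $\wedge^j\mathbb R^d$. Therefore the polynomial
\[
(S,S')\mapsto\operatorname{tr}\big((\wedge^jS')B_j(\wedge^jS)A_j\big)
\]
is not identically zero. Choose $(S,S')$ in our open set so that none of these $d$ polynomials vanishes.

The spectral radius of $\wedge^jR_{m,n}$ is then comparable to $\|\wedge^jA^m\|\,\|\wedge^jB^n\|$: the trace gives the lower bound and the norm gives the upper bound. So the sum of the $j$ largest exponents of the periodic orbit converges to the $\theta$-average of the corresponding sums for $O_+$ and $O_-$. Taking differences in $j$ shows that $\lambda_k$ converges to $0$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{A}]
Proposition~\ref{cycle} and Lemma~\ref{mix} give $\Lambda\subset P_k$ for every $s<k<u$. By Lemma~\ref{Pk} and Proposition~\ref{extremal}, $\Lambda$ has a dominated splitting of every index $k\in[s,u]$. These splittings are nested, so they divide $F^c$ into $u-s$ line bundles. The exponent along each is positive for $\mu_+$ and negative for $\mu_-$. This proves (b)$\Rightarrow$(c) and the last assertions. The other implications were proved in Section~\ref{s2}.
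\end{proof}

Corollary~\ref{B} follows by applying Theorem~\ref{A} to the class, with $U=M$.

\section{Chain transitive sets: proof of Theorem~\ref{C}}

Let $h$ be a smooth diffeomorphism of $S^2$ with an affine horseshoe on three rectangles $R_0,R_1,R_2$, with contraction rate $1/10$ and expansion rate $10$. Choose diffeomorphisms $\varphi_i$ of $S^3$, isotopic to the identity, which on a large ball of $\mathbb R^3$ are given by
\begin{align*}
\varphi_0(y_1,y_2,t)&=(y_1/4,\ y_2/2,\ t),\\
\varphi_1(y_1,y_2,t)&=(y_1/4,\ 2y_2,\ 4t),\\
\varphi_2(y_1,y_2,t)&=(-y_2/2,\ y_1/2,\ 1+\tfrac34(t-1)).
\end{align*}
Let $f$ be a smooth skew product over $h$ whose fiber map is $\varphi_i$ over a neighborhood of $R_i$. Write $\Sigma_{0i}$ for the sub-horseshoe on the symbols $0,i$, and $p_i$ for the fixed point of $h$ in $R_i$. Define
\[
\Lambda=\big(\Sigma_{01}\times\{(0,0,0)\}\big)\cup\big(\{p_0\}\times\{(0,0)\}\times[0,1]\big)\cup\big(\Sigma_{02}\times\{(0,0,1)\}\big).
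\]
This set consists of two transitive sets joined by an arc of fixed points, so it is chain transitive. On $\Lambda$ we always have $\lambda_2<0<\lambda_5$, while $\lambda_3$ and $\lambda_4$ take both signs. So $\Lambda$ is non-degenerate.

The fixed points of $\Lambda$ over $p_1$ and $p_2$ have indices $2$ and $4$. A splitting \eqref{ph} would therefore give a domination of index $2$. This is impossible, because the second and third eigenvalues at the fixed point over $p_2$ are $\pm i/2$.

Let $U$ be a small compact neighborhood of $\Lambda$ and let $g$ be $C^1$-close to $f$. Each $g$-orbit in $U$ has an itinerary in $\{0,1,2\}$. The symbol $1$ occurs only with $t$ near $0$, and the symbol $2$ only with $t$ near $1$. By the cone field criterion, the orbits in $U$ without the symbol $2$ form a partially hyperbolic set, with central directions close to $y_2$ and $t$. The orbits without the symbol $1$ also form a partially hyperbolic set, with central direction close to $t$.

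\begin{Lem}\label{oneway}
If $g$ is close enough to $f$, no $g$-orbit in $U$ contains both a word $10^n2$ and a word $20^m1$.
\end{Lem}

\begin{proof}
On a box containing the part of $U$ with symbol $0$, there are affine coordinates $(a,t,b)\in\mathbb R^3\times\mathbb R\times\mathbb R$ in which
\[
f(a,t,b)=(Aa,\,t,\,\pm10b),\qquad\|A\|\le\tfrac12.
\]
By normal hyperbolicity \cite{HPS}, $g$ has a locally invariant $C^1$ curve close to the $t$-axis. Straighten this curve without changing $t$. Then $g$ preserves the axis, acts on it by an increasing map $\tau$, and is $\epsilon$-close to the linear map in the $C^1$ topology. Here $\epsilon\to0$ as $g\to f$.

Along an orbit segment $(a_j,t_j,b_j)$ in the box we have
\begin{gather*}
|a_{j+1}|\le(\tfrac12+\epsilon)|a_j|+\epsilon|b_j|,\qquad
|b_{j+1}|\ge(10-\epsilon)|b_j|-\epsilon|a_j|,\\
|t_{j+1}-\tau(t_j)|\le\epsilon(|a_j|+|b_j|).
\end{gather*}
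Summing the first two inequalities bounds $\sum_j(|a_j|+|b_j|)$ by a constant $C$ independent of the segment and of $g$. Hence $\sum_j|t_{j+1}-\tau(t_j)|\le C\epsilon$.

A word $10^n2$ gives such a segment going from $t<1/4$ to $t>3/4$. Let $t\in[1/4,3/4]$ satisfy $\tau(t)\le t$, and choose $j$ with $t_j\le t<t_{j+1}$. Then $\tau(t_j)\le t<t_{j+1}$. Consequently the set
\[
\{t\in[1/4,3/4]:\tau(t)\le t\}
\]
has Lebesgue measure at most $C\epsilon$. In the same way, a word $20^m1$ shows that $\{t\in[1/4,3/4]:\tau(t)\ge t\}$ has measure at most $C\epsilon$. The two conclusions are incompatible when $C\epsilon<1/4$.
\end{proof}

Let $K_g=\bigcap_n g^n(U)$. Suppose that the itinerary of a non-wandering point of $g|K_g$ contains both $1$ and $2$. Then it contains a word $10^n2$ or $20^m1$. Some orbit in $K_g$ contains that word twice, and hence contains a word of the other type. This contradicts Lemma~\ref{oneway}.

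So the non-wandering set of $g|K_g$ lies in the union of two partially hyperbolic sets. Each is $h$-expansive by \cite{DFPV}. Their union is $h$-expansive too, since the part of $\Gamma_\epsilon(x)$ in either set lies in a $\Gamma_{2\epsilon}$ of that set. Finally, a homeomorphism that is $h$-expansive on its non-wandering set is $h$-expansive (\cite{Bo}; see the remarks on entropy expansiveness in the introduction of \cite{CSY}). Thus $f$ is robustly $h$-expansive near $\Lambda$, and Theorem~\ref{C} is proved.\qed

\end{document}
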